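\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\toindis}{\xrightarrow{\ d\ }}

\begin{document}

\title[High-degree vertices in the random recursive tree]{A direct proof of the joint limit laws for vertices with a given degree or label in the random recursive tree}
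\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lodewijks' theorem on the joint limit of the degrees, depths and labels of the vertices of largest degree in the random recursive tree. The same argument proves his two companion theorems, on vertices conditioned to have a large degree and on vertices with a prescribed label, including their graph distances.

We work with the independent parent choices that define the tree and use no coalescent. The proof rests on one inequality, which compares the ancestors and children of a vertex with a single Poisson process of intensity $\dd x/x$.
\end{abstract}

\maketitle

\section{Introduction}

The random recursive tree goes back to Na and Rapoport~\cite{NR}, and its basic statistics are well understood one at a time. Examples are the maximum degree~\cite{AE,DL,GS}, the degree of a given vertex~\cite{KP}, the depth of a given vertex~\cite{Dev,DS,Mah} and the distance between two vertices~\cite{Dob}.

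Joint laws are more recent. Addario-Berry and Eslava~\cite{AE} showed that the largest degrees have a Poisson limit along subsequences. Eslava~\cite{Esl} added the depths of the corresponding vertices as Gaussian marks, and Lodewijks~\cite{LodW} did the same for their labels. In~\cite{Lod}, Lodewijks found the joint limit of all three statistics, in which depth and label are correlated. He also obtained joint limits, including graph distances, for vertices with a given degree or label.

The proofs in~\cite{AE,Esl,Lod} rebuild the tree backwards in time from Kingman's coalescent. So does the recent extension to directed acyclic graphs with freezing by Engel and Lodewijks~\cite{EL}. In~\cite{Lod}, one goes on to decouple the truncated selection sets of several vertices and to control the discarded steps under a rare conditioning. One then proves a limit theorem for binomial variables with random parameters and applies the method of moments.

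Our aim is to prove the three theorems of~\cite{Lod} directly from the definition of the tree. We put the ancestors and the children of a vertex into one set. The probability that $k$ vertices have prescribed disjoint sets is an explicit product, which is at least $1-o(1)$ times the corresponding probability for $k$ independent Poisson processes. This one computation supplies both the Poisson approximation and the independence. Its error is multiplicative, so it survives conditioning on large degrees. We never need the opposite inequality, because a short induction bounds the total probability of the conditioning event. Beyond these two estimates we use only the central limit theorem and textbook properties of Poisson processes~\cite{Kin}.

Several ingredients have predecessors. Lemma~\ref{lem:upper} and Proposition~\ref{prop:deg}(i) are results of~\cite{AE}, which we prove again without the coalescent. The fair coins in Section~\ref{sec:deg} are a continuous version of the coin flips in~\cite{AE,Esl}; compare also the spine of the Yule tree~\cite[Chapter~12]{Cur}. The description of the label by a gamma variable appears in~\cite{LodW}, and Poisson approximation of a single depth in~\cite{DS}. Discarding the oldest vertices is an idea of~\cite{Esl}, where it is noted that a cut-off of size $o(\sqrt{\log n})$ would make the discarded depth trivially negligible but the decoupling more delicate. Our comparison allows such a cut-off. Distances are reduced to depths through the last common ancestor, as in~\cite{Lod}. Random tie-breaking and inclusion--exclusion, used in Section~\ref{sec:main}, are standard devices.

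\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$, $\N_0=\{0,1,\ldots\}$, $(n)_k=n(n-1)\cdots(n-k+1)$ and $L=\log n$. For $\bar d=(d_1,\ldots,d_k)$ we set $|\bar d|=d_1+\cdots+d_k$. The symbol $\sum^{\neq}$ denotes a sum over ordered tuples of distinct vertices. Throughout, $M_i,N_i$ are standard normal variables and $G_i$ are geometric variables with $\P(G_i=g)=2^{-g-1}$ for $g\in\N_0$, all independent.

\section{Definitions and main results}

\begin{definition}[Random recursive tree]
Independently for each $j\geq2$, let vertex $j$ choose a parent uniformly from $[j-1]$. The random recursive tree $T_n$ is the resulting tree on $[n]$, rooted at $1$.
\end{definition}

In $T_n$, let $\deg(v)$ be the number of children of $v$, let $\dist$ be the graph distance, and let $h(v)=\dist(v,1)$ be the depth. The label of $v$ is the integer $v$ itself. The following three theorems are Theorems 2.2, 2.4 and 2.6 of~\cite{Lod}. The first is the main one.

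\begin{theorem}[Vertices of largest degree]\label{thm:main}
List the vertices of $T_n$ as $v^1,\ldots,v^n$ by decreasing degree, breaking ties uniformly at random. Put $\mu=1-1/(2\log2)$ and $\sigma^2=1-1/(4\log2)$. Let $P_1>P_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $2^{-x}\log2\,\dd x$, independent of $(M_s,N_s)_{s\geq1}$. If $n\to\infty$ along a sequence on which $\log_2n-\lfloor\log_2n\rfloor\to\eps\in[0,1]$, then
\begin{multline*}
\Big(\deg(v^s)-\lfloor\log_2n\rfloor,\ \frac{h(v^s)-\mu L}{\sqrt{\sigma^2L}},\ \frac{\log v^s-\mu L}{\sqrt{(1-\sigma^2)L}}\Big)_{s\in[n]}\\
\toindis\Big(\lfloor P_s+\eps\rfloor,\ M_s\sqrt{1-\frac{\mu}{\sigma^2}}+N_s\sqrt{\frac{\mu}{\sigma^2}},\ M_s\Big)_{s\geq1}.
\end{multline*}
\end{theorem}

\begin{remark}
As usual, the convergence is in the product topology: the first $r$ triples converge jointly for every fixed $r$.
\end{remark}

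The second theorem concerns vertices $V_1,\ldots,V_k$ sampled from $[n]$ uniformly without replacement, independently of the tree. For $\bar d\in\N_0^k$ we write
\[
\CD=\{\deg(V_i)\geq d_i\text{ for all }i\in[k]\},\qquad f_i=L-d_i/2.
\]

\begin{theorem}[Vertices with a given degree]\label{thm:deg}
Fix $k$, and let $d_i=d_i(n)\in\N_0$ satisfy $d_i/L\to a_i\in[0,2)$ for $i\in[k]$. Define the independent standard normal variables
\[
H_i=M_i\sqrt{\frac{a_i}{4-a_i}}+N_i\sqrt{1-\frac{a_i}{4-a_i}}.
\]
Conditionally on $\CD$, and jointly over all $i$ and all pairs $i<j$,
\[
\frac{h(V_i)-f_i}{\sqrt{L-d_i/4}}\toindis H_i,\qquad
\frac{\dist(V_i,V_j)-f_i-f_j}{\sqrt{2L-(d_i+d_j)/4}}\toindis\frac{\sqrt{4-a_i}\,H_i+\sqrt{4-a_j}\,H_j}{\sqrt{8-a_i-a_j}}.
\]
If all $d_i\to\infty$, then these limits hold jointly with $(\log V_i-f_i)/\sqrt{d_i/4}\toindis M_i$, $i\in[k]$.
\end{theorem}

\begin{remark}\label{rem:equal}
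The conclusions also hold conditionally on $\deg(V_i)=d_i$ for all $i$; see Section~\ref{sec:rest}.
\end{remark}

In the third theorem the labels are deterministic.

\begin{theorem}[Vertices with a given label]\label{thm:label}
Fix $k$, and let $v_i=v_i(n)\in[n]$, $i\in[k]$, be distinct. Suppose that $v_i\to\infty$, that $v_i/n\to\rho_i\in[0,1]$, and that $\log v_i/(\log v_i+\log v_j)\to c_{i,j}^2$ for $i\neq j$, where $c_{i,j}\geq0$. If $\rho_i=0$, put
\[
\deg^*(v_i)=\frac{\deg(v_i)-\log(n/v_i)}{\sqrt{\log(n/v_i)}}
\]
and let $Z_i$ be standard normal. If $\rho_i>0$, put $\deg^*(v_i)=\deg(v_i)$ and let $Z_i$ be Poisson with mean $\log(1/\rho_i)$. Take all $Z_i$ and $N_i$ independent. Then, jointly over all $i$ and all pairs $i<j$,
\[
\deg^*(v_i)\toindis Z_i,\qquad\frac{h(v_i)-\log v_i}{\sqrt{\log v_i}}\toindis N_i,\qquad
\frac{\dist(v_i,v_j)-\log v_i-\log v_j}{\sqrt{\log v_i+\log v_j}}\toindis c_{i,j}N_i+c_{j,i}N_j.
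\]
\end{theorem}

\begin{remark}
The three regimes in~\cite{Lod} are $\rho_i=0$, $0<\rho_i<1$ and $\rho_i=1$. The labels are also assumed there to increase with $n$, which we do not need.
\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:pre} contains the two estimates on the tree. We apply them to high-degree vertices in Section~\ref{sec:deg} and to given labels in Section~\ref{sec:lab}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, from Sections~\ref{sec:pre} and~\ref{sec:deg} alone. The other two theorems follow in Section~\ref{sec:rest}.

\section{Preliminary results}\label{sec:pre}

\subsection{Ancestors and children}

Fix integers $1\leq k<m<n$ and put $\delta=k^2/(m-1)$. For a vertex $v$, let
\[
R(v)=\{j>m:\ j\text{ is a child or a strict ancestor of }v\text{ in }T_n\}.
\]
A \emph{configuration} is a tuple $w=(v_i,R_i)_{i\in[k]}$, where $v_i\in[n]$ and $R_i$ is a finite multiset of integers in $(m,n]$. We call $w$ \emph{separated} if all $v_i>m$ and no integer occurs twice among $v_1,\ldots,v_k$ and the elements of $R_1,\ldots,R_k$. Let $A_i(w)$ and $C_i(w)$ be the numbers of elements of $R_i$ below and above $v_i$, respectively.

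If $w=(v_i,R(v_i))_{i\in[k]}$ is separated, then for $i\neq j$,
\begin{equation}\label{eq:read}
\deg(v_i)=C_i(w),\qquad 0\leq h(v_i)-A_i(w)\leq m,\qquad 0\leq h(v_i)+h(v_j)-\dist(v_i,v_j)\leq2m.
\end{equation}
Indeed, all children of $v_i$ exceed $m$, and at most $m$ of its ancestors lie in $[m]$. The paths from $v_i$ and $v_j$ to the root share no vertex above $m$, so they meet at depth less than $m$.

Let $\Pi_1,\ldots,\Pi_k$ be independent Poisson processes on $(0,n]$ with intensity $\dd x/x$. Let $\wt R_i$ be the multiset of the values $\lceil x\rceil$ for $x\in\Pi_i\cap(m,n]$. We refer to the intervals $(j-1,j]$, $m<j\leq n$, as \emph{cells}.

\begin{lemma}\label{lem:compare}
For every separated configuration $(v_i,R_i)_{i\in[k]}$,
\[
\P\big(R(v_i)=R_i,\ i\in[k]\big)\geq(1-\delta)\,\P\big(\wt R_i=R_i,\ i\in[k]\big).
\]
\end{lemma}

\begin{proof}
We may assume $\delta<1$. By separation, the event on the left occurs if the parents are chosen as follows.
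\begin{enumerate}
\item[(a)] Each $j\in R_i$ with $j>v_i$ chooses $v_i$.
\item[(b)] Each $j\in R_i\cup\{v_i\}$ with $j\leq v_i$ chooses the largest element of $R_i$ below $j$. If there is no such element, it chooses any vertex of $[m]$.
\item[(c)] Each remaining $j\in(m,n]$ chooses a vertex outside $\{v_1,\ldots,v_k\}$.
\end{enumerate}
Every vertex is subject to at most one requirement, so the probabilities multiply. Together, (a) and (b) have probability
\[
\prod_{i=1}^k\Big(\frac{m}{v_i-1}\prod_{j\in R_i}\frac1{j-1}\Big).
\]
For (c), let $r_j=|\{i:v_i<j\}|\leq k$. For $r\in\N_0$ and $0\leq x\leq1$ we have $(1+rx)(1-x)^r\leq(1-x^2)^r\leq1$. Hence $1-rx\geq(1-r^2x^2)(1-x)^r$ when $rx\leq1$, and (c) has probability at least
\[
\prod_{j=m+1}^n\Big(1-\frac{r_j}{j-1}\Big)\geq\prod_{j=m+1}^n\Big(1-\frac{k^2}{(j-1)^2}\Big)\prod_{i=1}^k\prod_{j=v_i+1}^n\frac{j-2}{j-1}\geq(1-\delta)\prod_{i=1}^k\frac{v_i-1}{n-1}.
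\]
The factors $v_i-1$ cancel, and we obtain
\[
\P\big(R(v_i)=R_i,\ i\in[k]\big)\geq(1-\delta)\prod_{i=1}^k\Big(\frac m{n-1}\prod_{j\in R_i}\frac1{j-1}\Big).
\]
On the other hand, $\wt R_i=R_i$ means that $\Pi_i$ has one point in each cell indexed by $R_i$ and no other point in $(m,n]$. This has probability $\frac mn\prod_{j\in R_i}\log\frac j{j-1}$, and $\log\frac j{j-1}\leq\frac1{j-1}$.
\end{proof}

We use the lemma together with two elementary facts. First, a Poisson process of intensity $c\,\dd x/x$ has two points in a common cell with probability at most
\begin{equation}\label{eq:cell}
\sum_{j>m}\frac{c^2}{2(j-1)^2}\leq\frac{c^2}{2(m-1)}.
\end{equation}
Second, let $p$ and $q$ be laws on a countable set, with $p(w)\geq(1-\delta)q(w)$ for all $w$ in a subset $S$. The maximal coupling gives mass $\min(p(w),q(w))$ to $(w,w)$. Under it,
\begin{equation}\label{eq:couple}
\P(\text{the two samples are equal and lie in }S)\geq(1-\delta)q(S).
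\end{equation}

\subsection{An upper bound for the degrees}

\begin{lemma}\label{lem:upper}
For all $1\leq k\leq n$ and $\bar d\in\N_0^k$, we have $\P(\CD)\leq2^{-|\bar d|}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k$ and $\bar d$ at once. Indices with $d_i=0$ can be deleted, so assume that all $d_i\geq1$. If $k=n$, then $\P(\CD)=0$ because vertex $n$ is a leaf. This also starts the induction.

Let $F_n(\bar d)=(n)_k\P(\CD)$ be the expected number of tuples of distinct vertices of $T_n$ whose degrees are at least $d_1,\ldots,d_k$. Passing to $T_{n+1}$ creates such a tuple exactly when one of its vertices was one child short, the others already qualified, and $n+1$ chooses that vertex. With $e_i$ the $i$th unit vector, the induction hypothesis gives, for $k\leq n$,
\[
F_{n+1}(\bar d)=\Big(1-\frac kn\Big)F_n(\bar d)+\frac1n\sum_{i=1}^kF_n(\bar d-e_i)\leq\Big(1+\frac kn\Big)(n)_k2^{-|\bar d|}\leq(n+1)_k2^{-|\bar d|}.\qedhere
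\]
\end{proof}

\section{Joint properties of high-degree vertices}\label{sec:deg}

\begin{proposition}\label{prop:deg}
Fix $k$, and let $d_i\in\N_0$ satisfy $d_i/L\to a_i\in[0,2)$ for $i\in[k]$.
\begin{enumerate}
\item[(i)] We have $\P(\CD)=(1+o(1))2^{-|\bar d|}$.
\item[(ii)] Conditionally on $\CD$,
\[
\Big(\deg(V_i)-d_i,\ \frac{\log V_i-f_i}{\sqrt L},\ \frac{h(V_i)-\log V_i}{\sqrt L}\Big)_{i\in[k]}\toindis\Big(G_i,\ \frac{\sqrt{a_i}}2M_i,\ \sqrt{1-\frac{a_i}2}\,N_i\Big)_{i\in[k]}.
\]
If all $d_i\to\infty$, this holds jointly with $(\log V_i-f_i)/\sqrt{d_i/4}\toindis M_i$, $i\in[k]$.
\item[(iii)] Conditionally on $\CD$, $(h(V_i)+h(V_j)-\dist(V_i,V_j))/\sqrt L\to0$ in probability for $i\neq j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $m=\lceil L^{1/4}\rceil$, so that $\delta\to0$ and $m=o(\sqrt L)$. We first prove the limits for Poisson processes and then transfer them to the tree.

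\medskip
\noindent\emph{Step 1: the Poisson model.} Let $\Pi_1',\ldots,\Pi_k'$ be independent copies of $\Pi_1,\ldots,\Pi_k$, and let $X_i=\max\Pi_i'$. Since $\P(X_i\leq x)=\exp(-\log(n/x))=x/n$, the variable $X_i$ is uniform on $(0,n]$. It plays the role of the label, while
\[
\wt C_i=|\Pi_i\cap(X_i,n]|\qquad\text{and}\qquad\wt A_i=|\Pi_i\cap(m,X_i)|
\]
play the roles of the degree and the depth. Let $\wt\CD=\{\wt C_i\geq d_i,\ i\in[k]\}$ and $\Q=\P(\,\cdot\mid\wt\CD)$. The $k$ indices remain independent under $\Q$.

The union $\Sigma_i=\Pi_i\cup\Pi_i'$ is a Poisson process of intensity $2\,\dd x/x$, whose points are assigned to $\Pi_i$ or $\Pi_i'$ by independent fair coins. Read the points from the largest downwards. Then $\wt C_i$ counts those assigned to $\Pi_i$ before the first one, $X_i$, is assigned to $\Pi_i'$. So $\wt\CD$ depends only on the coins, and
\[
\P(\wt\CD)=2^{-|\bar d|}.
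\]
Under $\Q$, therefore, $\Sigma_i$ keeps its law, and $\wt C_i-d_i$ is independent of $\Sigma_i$ and distributed as $G_i$.

The map $x\mapsto2\log(n/x)$ sends $\Sigma_i$ to a rate-one Poisson process, with independent standard exponential gaps $E_{i,1},E_{i,2},\ldots$. As $X_i$ is the $(\wt C_i+1)$th largest point of $\Sigma_i$,
\[
\log X_i-f_i=-\frac12\sum_{j=1}^{d_i}(E_{i,j}-1)-\frac12\sum_{j=d_i+1}^{\wt C_i+1}E_{i,j}.
\]
Under $\Q$, the last sum has mean $2$, and the first sum is independent of $\wt C_i$ and has variance $d_i$. If $d_i\to\infty$, the central limit theorem gives
\[
\Big(\wt C_i-d_i,\ \frac{\log X_i-f_i}{\sqrt{d_i/4}}\Big)\toindis(G_i,M_i).
\]
In all cases, $(\wt C_i-d_i,(\log X_i-f_i)/\sqrt L)\toindis(G_i,\sqrt{a_i}M_i/2)$. This follows from the last display if $a_i>0$, and from Chebyshev's inequality if $a_i=0$. In particular, $(\log X_i)/L\to1-a_i/2>0$ in probability, so $\Q(X_i\leq m)\to0$.

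Given $X_i$, the parts of $\Pi_i$ above and below $X_i$ are independent Poisson processes. Hence, under $\Q$ and given $(X_i,\wt C_i)$, the variable $\wt A_i$ is Poisson with mean $\lambda_i=\max(\log(X_i/m),0)$. The conditional characteristic function of $(\wt A_i-\lambda_i)/\sqrt L$ at $t$ is
\[
\exp\Big(\lambda_i\big(e^{\mathrm it/\sqrt L}-1-\mathrm it/\sqrt L\big)\Big),
\]
which tends in probability to the constant $\exp(-(1-a_i/2)t^2/2)$. Since $\log m=o(\sqrt L)$, it follows that $(\wt A_i-\log X_i)/\sqrt L\toindis\sqrt{1-a_i/2}\,N_i$, jointly with and independently of the previous limits. Thus (ii) holds under $\Q$ for $(\wt C_i,X_i,\wt A_i)$ in place of $(\deg(V_i),V_i,h(V_i))$.

\medskip
\noindent\emph{Step 2: transfer to the tree.} Consider the configurations
\[
\omega=(V_i,R(V_i))_{i\in[k]}\qquad\text{and}\qquad\wt\omega=(\lceil X_i\rceil,\wt R_i)_{i\in[k]}.
\]
Let $S$ be the set of separated configurations $w$ with $C_i(w)\geq d_i$ for all $i$. When $\wt\omega$ is separated, no point of $\Pi_i$ shares a cell with $X_i$, so $C_i(\wt\omega)=\wt C_i$ and $A_i(\wt\omega)=\wt A_i$. Moreover, $\wt\omega$ is separated unless some $X_i\leq m$ or two points of $\Sigma_1\cup\cdots\cup\Sigma_k$ share a cell. The $\Sigma_i$ keep their joint law under $\Q$, so~\eqref{eq:cell} with $c=2k$ gives
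\[
\Q(\wt\omega\in S)\to1.
\]

Let $w\in S$. Then $\{\omega=w\}\subseteq\CD$ and $\{\wt\omega=w\}\subseteq\wt\CD$. The labels in $w$ have probability $1/(n)_k$ for $\omega$ and $n^{-k}\leq1/(n)_k$ for $\wt\omega$, independently of the tree and of the $\Pi_i$, respectively. By Lemma~\ref{lem:compare}, for large $n$,
\[
\P(\omega=w)\geq(1-\delta)\,\P(\wt\omega=w)=(1-\delta)\,2^{-|\bar d|}\,\Q(\wt\omega=w).
\]
Summing over $w\in S$ gives $\P(\CD)\geq(1-o(1))2^{-|\bar d|}$, which with Lemma~\ref{lem:upper} proves (i). Dividing instead by $\P(\CD)\leq2^{-|\bar d|}$ gives
\[
\P(\omega=w\mid\CD)\geq(1-\delta)\,\Q(\wt\omega=w),\qquad w\in S.
\]
By~\eqref{eq:couple}, we can couple the two conditioned models so that $\omega=\wt\omega\in S$ with probability tending to one. On this event, \eqref{eq:read} shows that
\[
\deg(V_i)=\wt C_i,\qquad|\log V_i-\log X_i|\leq1/m,\qquad|h(V_i)-\wt A_i|\leq m.
\]
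So (ii) follows from Step 1, and (iii) follows from the last bound in~\eqref{eq:read}.
\end{proof}

\section{Joint properties of vertices with a given label}\label{sec:lab}

For deterministic labels there is no conditioning, and Lemma~\ref{lem:compare} suffices.

\begin{proposition}\label{prop:label}
Let $k<m$, and let $v_1,\ldots,v_k\in(m,n]$ be distinct. One can couple $T_n$ with $2k$ independent Poisson variables $\wt C_i,\wt A_i$, of means $\log(n/v_i)$ and $\log(v_i/m)$, so that with probability at least $1-3\delta$, for all $i$ and all $j\neq i$,
\[
\deg(v_i)=\wt C_i,\qquad|h(v_i)-\wt A_i|\leq m,\qquad|h(v_i)+h(v_j)-\dist(v_i,v_j)|\leq2m.
\]
\end{proposition}

\begin{proof}
Put $\wt C_i=|\Pi_i\cap(v_i,n]|$ and $\wt A_i=|\Pi_i\cap(m,v_i]|$. The configuration $\wt\omega=(v_i,\wt R_i)_{i\in[k]}$ is separated unless $\Pi_1\cup\cdots\cup\Pi_k$ has two points in one cell or a point in some cell $(v_i-1,v_i]$. By~\eqref{eq:cell} and a union bound, this has probability at most $\delta/2+k^2/m\leq2\delta$. When $\wt\omega$ is separated, $C_i(\wt\omega)=\wt C_i$ and $A_i(\wt\omega)=\wt A_i$. Now apply Lemma~\ref{lem:compare}, \eqref{eq:couple} and~\eqref{eq:read}.
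\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $(U_v)$ be independent variables with density $2^{1-u}\log2$ on $(0,1)$, independent of everything else. Define
\[
x_v=\deg(v)-\lfloor\log_2n\rfloor+U_v,\qquad Y_v=\Big(x_v,\ \frac{h(v)-\mu L}{\sqrt{\sigma^2L}},\ \frac{\log v-\mu L}{\sqrt{(1-\sigma^2)L}}\Big).
\]
Sorting the vertices by $x_v$ sorts them by degree and breaks ties uniformly, so we may assume $x_{v^1}>x_{v^2}>\cdots$. The density is chosen so that $G_1+U_1$ has density $2^{-x}\log2$ on $(0,\infty)$. Let
\[
W_s=\big(M_s\sqrt{1-\mu/\sigma^2}+N_s\sqrt{\mu/\sigma^2},\,M_s\big),
\]
and let $\Lambda$ be the product of the measure $2^{\eps-x}\log2\,\dd x$ on $\R$ and the law of $W_1$.

\medskip
\noindent\emph{Step 1: sums over tuples.} Fix $k\geq1$ and $b\in\Z$. Apply Proposition~\ref{prop:deg} with $d_i=\lfloor\log_2n\rfloor+b$ for all $i$, so that $\CD=\{x_{V_i}>b,\ i\in[k]\}$. Here $a_i=1/\log2<2$, and
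\[
f_i=\mu L+O(1),\qquad1-a_i/2=\mu,\qquad a_i/4=1-\sigma^2=\sigma^2-\mu.
\]
By part (ii), conditionally on $\CD$, the vectors $Y_{V_1},\ldots,Y_{V_k}$ converge to independent copies of $(b+G_1+U_1,W_1)$. The law of this vector is $2^{b-\eps}\Lambda$ restricted to $(b,\infty)\times\R^2$. By part (i), $(n)_k\P(\CD)\to2^{k(\eps-b)}$.

Let $F$ be a bounded measurable function on $(\R^3)^k$ that is continuous $\Lambda^{\otimes k}$-almost everywhere and vanishes unless all $k$ first coordinates exceed $b$. Then
\begin{equation}\label{eq:tuples}
\E\sum^{\neq}_{v_1,\ldots,v_k}F(Y_{v_1},\ldots,Y_{v_k})=(n)_k\,\P(\CD)\,\E\big[F(Y_{V_1},\ldots,Y_{V_k})\mid\CD\big]\longrightarrow\int F\,\dd\Lambda^{\otimes k}.
\end{equation}
By Lemma~\ref{lem:upper}, the left side is at most $2^{k(1-b)}\|F\|_\infty$ in absolute value, for all $k$ and all $n$ with $\lfloor\log_2n\rfloor+b\geq0$.

\medskip
\noindent\emph{Step 2: the $r$ largest points.} Fix $r$ and a continuous, compactly supported function $g$ on $(\R^3)^r$. Choose $b\in\Z$ so that $g$ vanishes unless all first coordinates exceed $b$. Almost surely,
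\[
g(Y_{v^1},\ldots,Y_{v^r})=\sum^{\neq}_{v_1,\ldots,v_r}g(Y_{v_1},\ldots,Y_{v_r})\,\ind\{x_{v_1}>\cdots>x_{v_r}\}\prod_{u\notin\{v_1,\ldots,v_r\}}\big(1-\ind\{x_u>x_{v_r}\}\big).
\]
Expanding the product turns the right side into
\[
\sum_{j\geq0}\frac{(-1)^j}{j!}\sum^{\neq}_{v_1,\ldots,v_{r+j}}F_j(Y_{v_1},\ldots,Y_{v_{r+j}}),
\]
where, with $z_i$ denoting the first coordinate of $y_i\in\R^3$,
\[
F_j(y_1,\ldots,y_{r+j})=g(y_1,\ldots,y_r)\,\ind\{z_1>\cdots>z_r\}\prod_{i=r+1}^{r+j}\ind\{z_i>z_r\}.
\]
Each $F_j$ meets the conditions of~\eqref{eq:tuples}, and the bound following~\eqref{eq:tuples} lets us take limits term by term. Since $\Lambda((z,\infty)\times\R^2)=2^{\eps-z}$, we find
\[
\E\,g(Y_{v^1},\ldots,Y_{v^r})\longrightarrow\int g(y_1,\ldots,y_r)\,\ind\{z_1>\cdots>z_r\}\exp\big(-2^{\eps-z_r}\big)\,\dd\Lambda^{\otimes r}.
\]

The numbers $2^{-P_1},\ldots,2^{-P_r}$ are the first arrival times of a rate-one Poisson process, with joint density $e^{-t_r}$ on $\{0<t_1<\cdots<t_r\}$. The substitution $t_s=2^{\eps-z_s}$ therefore identifies the integral as $\E\,g((P_s+\eps,W_s)_{s\leq r})$. As $g$ was arbitrary and the limit is a probability law,
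\[
(Y_{v^s})_{s\leq r}\toindis(P_s+\eps,W_s)_{s\leq r}.
\]
Finally, $\lfloor x_v\rfloor=\deg(v)-\lfloor\log_2n\rfloor$, and almost surely no $P_s+\eps$ is an integer. Taking integer parts of the first coordinates proves the theorem.\qed

\section{Proof of Theorems~\ref{thm:deg} and~\ref{thm:label}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Adding the last two coordinates in Proposition~\ref{prop:deg}(ii) gives, conditionally on $\CD$ and jointly in $i$,
\[
\frac{h(V_i)-f_i}{\sqrt L}\toindis\frac{\sqrt{a_i}\,M_i+\sqrt{4-2a_i}\,N_i}2=\frac{\sqrt{4-a_i}}2\,H_i.
\]
When all $d_i\to\infty$, this holds jointly with the stated limits of the labels. By part (iii), we may replace $\dist(V_i,V_j)$ by $h(V_i)+h(V_j)$. The theorem follows because $(L-d_i/4)/L\to(4-a_i)/4$.

For Remark~\ref{rem:equal}, condition further on $\deg(V_i)-d_i=0$ for all $i$. By part (ii), this event has limiting probability $2^{-k}$ and is independent of the normal variables in the limit.
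\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
Apply Proposition~\ref{prop:label} with $m=\lceil(\min_i\log v_i)^{1/4}\rceil$. Then $\delta\to0$ and $m=o(\sqrt{\log v_i})$ for every $i$. We may therefore replace $\deg(v_i)$, $h(v_i)$ and $\dist(v_i,v_j)$ by $\wt C_i$, $\wt A_i$ and $\wt A_i+\wt A_j$. The variable $\wt A_i$ is Poisson with mean $\log v_i-o(\sqrt{\log v_i})$, so $(\wt A_i-\log v_i)/\sqrt{\log v_i}\toindis N_i$. The variable $\wt C_i$ is Poisson with mean $\log(n/v_i)$, which diverges if $\rho_i=0$ and tends to $\log(1/\rho_i)$ otherwise. This gives the limit $Z_i$ in either case. Independence of the $2k$ variables yields the joint convergence.
\end{proof}

\end{document}
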